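\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{theorem*}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}

\title[Moduli spaces of pinched metrics of positive $\Ric_2$]{Moduli spaces of pinched metrics of positive second intermediate Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct closed manifolds of dimension $5$ and $7$ carrying sequences of metrics with $|\sec|\leq 1$ and $\Ric_2\geq\delta>0$ which lie in pairwise different components of the moduli space of metrics of positive scalar curvature. The $7$-dimensional examples are simply connected and nonnegatively curved, and their sectional curvature is uniformly positively pinched outside a set of arbitrarily small relative volume.
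\end{abstract}

\maketitle

\section{Introduction}
We show that a uniform positive pinching of the second intermediate Ricci curvature does not confine the metrics on a closed manifold to finitely many deformation classes, already in dimension $5$.

A metric satisfies $\Ric_k\geq\delta$ if $\sum_{i=1}^k\sec(Z\wedge Z_i)\geq\delta$ for all orthonormal vectors $Z,Z_1,\dots,Z_k$. On an $n$-manifold the conditions $\Ric_k>0$ interpolate between positive sectional curvature ($k=1$) and positive Ricci curvature ($k=n-1$). Thus $\Ric_2>0$ is the condition next to $\sec>0$. For a closed manifold $M$ we write $\mathcal M_{\scal>0}(M)$ for the space of metrics of positive scalar curvature, with the smooth topology, modulo diffeomorphisms. We use similar notation for other curvature conditions.

Two questions about these moduli spaces are how strong a curvature condition can be while still allowing infinitely many components, and whether two-sided curvature bounds restore finiteness.

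Kreck and Stolz \cite{KS93} introduced the $s$-invariant and showed with it that in dimension $7$ the space $\mathcal M_{\Ric>0}$ can have infinitely many components and $\mathcal M_{\sec>0}$ can be disconnected. Kapovitch, Petrunin and Tuschmann \cite{KPT05} took up the second question. They found metrics with $0\leq\sec\leq1$, bounded diameter and positive Ricci curvature in infinitely many components. Further nonnegatively curved examples were given in dimensions $4m+3$ \cite{DKT,G17}, in dimension $5$ \cite{DG,GW} and in dimensions $4m+1\geq 9$ \cite{D20}. Reiser and Wraith \cite{RW} obtained infinitely many components for $\Ric_k>0$ when $k$ exceeds half the dimension. For constructions of metrics with $\Ric_2>0$ see \cite{Mu87,DGM,DDGR}.

Following the discovery of positively curved metrics on $S^2\times S^2$ and $S^2\times S^3$ \cite{BH,GFL}, uniformly pinched collapsing metrics were found on $S^2\times S^3$ \cite{KlSa1,KlSa2}. They come from circle bundles over $S^2\times S^2$. The quotients of such bundles by $-1\in S^1$ are spin, so the relative $\eta$-invariants which separate components in dimension $5$ vanish for them.

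Here we answer both questions for every $k\geq2$.

\begin{theorem*}
There is a constant $\delta>0$ with the following properties.
\begin{enumerate}
\item[(a)] There is a closed $5$-manifold $M$, doubly covered by $S^2\times S^3$, with metrics $g_i$, $i\in\N$, which satisfy
$$|\sec|\leq1,\qquad \Ric_2\geq\delta$$
and lie in pairwise different connected components of $\mathcal M_{\scal>0}(M)$.
\item[(b)] For every odd $a\geq1$ there is a closed simply connected $7$-manifold $N$ with $H^4(N;\Z)\cong\Z_{a^2}$ and metrics $g_i$, $i\in\N$, which satisfy
$$0\leq\sec\leq1,\qquad \Ric_2\geq\delta$$
and lie in pairwise different connected components of $\mathcal M_{\scal>0}(N)$. Moreover, for every $\epsilon>0$ there is $\delta_\epsilon>0$ such that, for all large $i$, one has $\delta_\epsilon\leq\sec_{g_i}\leq 1$ on a subset of volume at least $(1-\epsilon)\operatorname{vol}(N,g_i)$.
\end{enumerate}
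\end{theorem*}

In particular, $\mathcal M_{\Ric_k>0}(M)$ and $\mathcal M_{\Ric_k>0}(N)$ have infinitely many components for every $k\geq2$. We do not prove the corresponding statement for $k=1$, that is, with $\delta\leq\sec\leq1$ everywhere. The last assertion of (b) is as close as we get to it.

The manifold in (a) is a circle bundle over the nonspin manifold $\C P^2\sharp-\C P^2$. The new geometric step is an $SO(3)$-invariant metric with $\Ric_2>0$ on the nontrivial principal $SO(3)$-bundle over $S^2$. We obtain it by perturbing a reducible connection of degree $3$ with a holomorphic $1$-form. The manifolds in (b) are Eschenburg spaces whose parameters approach those of an orbifold which is positively curved off a hypersurface. In both cases we combine diffeomorphism finiteness with a localization formula for $\eta$-invariants, as Dessai does in \cite{D20} for nonnegative curvature.

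Section \ref{sec families} introduces the two families of manifolds, and Section \ref{sec finiteness} shows that each contains only finitely many diffeomorphism types. The metrics are constructed in Sections \ref{sec five} and \ref{sec seven}. Their invariants are computed in Section \ref{sec eta}, and Section \ref{sec proof} completes the proof.

\section{Two families of manifolds}\label{sec families}
Let $L\to S^2$ be a Hermitian line bundle of degree $3$ and let $E=\R\oplus L$. This is an oriented Euclidean bundle of rank $3$ with $w_2(E)\neq0$. Let $P$ be its oriented orthonormal frame bundle and let $B=P/SO(2)$ be its unit sphere bundle.

Let $f\in H^2(B;\Z)$ be the pullback of a generator of $H^2(S^2;\Z)$. Let $e$ be the Euler class of $P\to B$, that is, of the vertical tangent bundle $T^v$ of $B\to S^2$. The bundle $T^v\oplus\R$ is the pullback of $E$. Hence $e^2=p_1(T^v)=0$ and $e\equiv f\equiv w_2(B)\bmod 2$. We orient $B$ so that $\langle ef,[B]\rangle=2$. By the Leray--Hirsch theorem, $f$ and $b:=(e+f)/2$ form a basis of $H^2(B;\Z)$. Since $f^2=0$, the signature of $B$ and $p_1(B)$ vanish.

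\begin{defn}
For odd $j\geq1$, let $\overline M_j\to B$ be the principal $S^1$-bundle with Euler class $e_j:=je+2f$, and let $M_j:=\overline M_j/\{\pm1\}$.
\end{defn}

\begin{lemma}\label{lemma M}
The class $e_j$ is primitive, $e_j\equiv w_2(B)\bmod2$ and $\langle e_j^2,[B]\rangle=8j$. The manifold $\overline M_j$ is diffeomorphic to $S^2\times S^3$. The manifold $M_j$ is orientable and not spin, and $H^2(M_j;\Z)\cong\Z\oplus\Z_2$.
\end{lemma}

\begin{proof}
We have $e_j=2jb+(2-j)f$, and $2j$ and $2-j$ are coprime. The statements about $e_j$ follow. By the homotopy and Gysin sequences, $\overline M_j$ is simply connected and spin with $H_2\cong\Z$. So it is diffeomorphic to $S^2\times S^3$ by the classification of simply connected $5$-manifolds \cite{Ba65}.

The circle bundle $M_j\to B$ has Euler class $2e_j$. Hence $H^2(M_j;\Z)\cong H^2(B;\Z)/\langle 2e_j\rangle$, and $H^2(B;\Z_2)\to H^2(M_j;\Z_2)$ is injective. In particular $w_2(M_j)\neq0$.
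\end{proof}

For the second family we identify $SU(3)$ with the set of orthonormal pairs $(x,y)$ in $\C^3$ by taking the first two columns. Given pairwise coprime nonzero integers $q_1,q_2,q_3$, let $z\in S^1$ act on $x$ and $y$ by $D_z=\diag(z^{q_1},z^{q_2},z^{q_3})$. This action is free. On matrices it reads
\begin{equation}\label{eq action}
z\cdot A=D_zAR_z^{-1},\qquad R_z=\diag(1,1,z^{q_1+q_2+q_3}).
\end{equation}
The quotient is an Eschenburg space. It is simply connected, and its fourth cohomology group is cyclic of order $|q_1q_2+q_1q_3+q_2q_3|$ \cite{E82}.

\begin{defn}
For odd $a\geq1$ and $n>a$ coprime to $a$, let $N_{a,n}$ be the quotient for
$$(q_1,q_2,q_3)=(2n-a,\;2n+a,\;-n).$$
\end{defn}

These weights are pairwise coprime and $q_1q_2+q_1q_3+q_2q_3=-a^2$. Hence $H^4(N_{a,n};\Z)\cong\Z_{a^2}$ for all $n$.

\section{Diffeomorphism finiteness}\label{sec finiteness}

\begin{theorem}\label{thm finiteness}
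The manifolds $M_j$ belong to finitely many diffeomorphism types. For fixed $a$ the same holds for the manifolds $N_{a,n}$.
\end{theorem}

\begin{proof}
By a theorem of Su \cite{Su12} (see also \cite[Section 2]{GW}), there are exactly ten diffeomorphism types of orientable nonspin $5$-manifolds with fundamental group $\Z_2$ and universal cover $S^2\times S^3$. By Lemma \ref{lemma M} this proves the first statement.

For $N=N_{a,n}$ we use the method of \cite[Section 3]{D20}. We have $\pi_2(N)\cong\Z$ and $\pi_i(N)\cong\pi_i(SU(3))$ for $i\geq3$. So $\pi_3\cong\pi_5\cong\Z$, $\pi_4=0$, and $\pi_6$ and $\pi_7$ are finite.

Let $X_i$ denote the Postnikov stages of $N$. The stage $X_3$ is determined by an integer $k\in H^4(\C P^\infty;\Z)$. The group $H^4(X_3;\Z)\cong\Z/k$ injects into $H^4(N;\Z)$, so $k$ divides $a^2$. In particular $X_3=X_4$ has the rational cohomology of $S^2$. The $k$-invariants defining $X_5$, $X_6$ and $X_7$ therefore lie in finite groups. A $7$-dimensional complex is determined up to homotopy by $X_7$, so only finitely many homotopy types occur.

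Now consider the surgery sequence $L_8(1)\to\mathcal S(N)\to[N,G/O]$ \cite{Wa70}. The set $[N,G/O]$ is finite, because $H^4(N;\Q)=0$ and $\pi_i(G/O)$ is finite unless $4$ divides $i$. The group $L_8(1)$ acts through the finite group $bP_8$. Hence the smooth structure set $\mathcal S(N)$ is finite.
\end{proof}

\section{Curvature in dimension five}\label{sec five}
In this section $S^2$ is the unit sphere, with complex structure $J$. Let $\nabla$ be a metric connection on $E$ and let $\psi$ be a field of symmetric bilinear forms on $E$. We identify the adjoint bundle of $P$ with $E$ by the cross product. The curvature of $\nabla$ then has the form $R^\nabla(X,JX)=w\times\cdot\;$ for unit vectors $X$, where $w$ is a section of $E$.

For small $\epsilon>0$, let $g_\epsilon$ be the $SO(3)$-invariant metric on $P$ for which $P\to S^2$ is a Riemannian submersion with the horizontal distribution of $\nabla$ and with vertical metric
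$$\epsilon^2\bigl(\langle\,\cdot\,,\cdot\,\rangle+\tfrac12\epsilon^2\psi\bigr).$$
For unit vectors $X\in TS^2$ and $\xi\in E$ at the same point, put
$$Q(X,\xi):=\langle w,\xi\rangle^2-\langle\nabla_Xw,\xi\rangle^2-(\nabla^2_{X,X}\psi)(\xi,\xi).$$
The next lemma is a variant for $\Ric_2$ of the positivity criteria for connection metrics in \cite{CDR} and for warped circle bundles in \cite{STT}.

\begin{lemma}\label{lemma criterion}
Suppose that for all unit vectors $X$ and all orthonormal pairs $\xi,\xi'$
\begin{equation}\label{eq criterion}
Q(X,\xi)+Q(JX,\xi)>0\quad\text{and}\quad Q(X,\xi)+Q(X,\xi')>0.
\end{equation}
Then $g_\epsilon$ has $\Ric_2>0$ for all sufficiently small $\epsilon$.
\end{lemma}

\begin{proof}
Let $X,Y$ be orthonormal horizontal vectors and let $U,V$ be orthonormal vertical vectors. Up to a factor $1+O(\epsilon^2)$, the vector $U$ corresponds to $\xi/\epsilon$ for a unit vector $\xi\in E$. The O'Neill tensors of $g_\epsilon$ satisfy
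$$\langle A_XY,U\rangle=\pm\tfrac\epsilon2\langle w,\xi\rangle+O(\epsilon^3),\qquad
\langle T_UU,X\rangle=-\tfrac{\epsilon^2}4(\nabla_X\psi)(\xi,\xi)+O(\epsilon^4).$$
Horizontal covariant derivatives preserve these orders, and vertical ones lose a factor $\epsilon$. The fibres have curvature $\frac14\epsilon^{-2}+O(1)$. O'Neill's formulas \cite[Theorem 9.28]{Be87} therefore give
\begin{align*}
\sec(X\wedge Y)&=1+O(\epsilon^2),\qquad \sec(U\wedge V)=\tfrac14\epsilon^{-2}+O(1),\\
\sec(X\wedge U)&=\tfrac{\epsilon^2}4\bigl(\langle w,\xi\rangle^2-(\nabla^2_{X,X}\psi)(\xi,\xi)\bigr)+O(\epsilon^4),\\
R(X,Y,X,U)&=\pm\tfrac\epsilon2\langle\nabla_Xw,\xi\rangle+O(\epsilon^3).
\end{align*}
They also show that the components of $R$ with one or three vertical entries are $O(\epsilon)$, and that those with two vertical entries are $O(1)$.

Let $\Pi$ be a tangent plane of $P$. Choose an orthonormal basis of $\Pi$ which diagonalizes the squared length of the horizontal part. It has the form
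$$\cos\alpha\,X+\sin\alpha\,V,\qquad \sin\beta\,Y+\cos\beta\,U$$
with $X,Y,U,V$ as above, $\alpha,\beta\geq0$ and $\alpha+\beta\leq\pi/2$. Put $h=\cos\alpha\sin\beta$ and $v=\sin\alpha\cos\beta$. The unit bivector of $\Pi$ is
$$h\,X\wedge Y+v\,V\wedge U+\cos\alpha\cos\beta\,X\wedge U+\sin\alpha\sin\beta\,V\wedge Y,$$
and the product of the last two coefficients is $hv$. Hence, for small $\epsilon$ and a constant $C$,
\begin{equation}\label{eq rough}
\begin{split}
\sec(\Pi)&=h^2\sec(X\wedge Y)+v^2\sec(U\wedge V)+O(hv+\epsilon h+\epsilon v+\epsilon^2)\\
&\geq\tfrac12h^2+\tfrac18\epsilon^{-2}v^2-C\epsilon^2.
\end{split}
\end{equation}

Suppose that $\sec(\Pi)\leq C\epsilon^2$. Then $h=O(\epsilon)$ and $v=O(\epsilon^2)$. Since $h\geq\sin^2\beta$ and $v\geq\sin^2\alpha$, both angles are small, and so $\beta=O(\epsilon)$ and $\alpha=O(\epsilon^2)$. Dropping the term $v^2\sec(U\wedge V)\geq0$, we get
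\begin{equation}\label{eq fine}
\begin{split}
\sec(\Pi)&\geq\sec(X\wedge U)-2\beta\,|R(X,Y,X,U)|+\beta^2-O(\epsilon^3)\\
&\geq\tfrac{\epsilon^2}4\,Q(X,\xi)-O(\epsilon^3).
\end{split}
\end{equation}

If the lemma fails, then along a sequence $\epsilon\to0$ there are orthonormal vectors $Z,Z_1,Z_2$ with $\sec(Z\wedge Z_1)+\sec(Z\wedge Z_2)\leq0$. By \eqref{eq rough} both planes have curvature at most $C\epsilon^2$, so \eqref{eq fine} applies to both. Rescale the vertical parts by $\epsilon$ and pass to a subsequence. The triples then converge to an orthonormal triple $Z,Z_1,Z_2$ in $TS^2\oplus E$ with
$$Z\wedge Z_i=\pm X_i\wedge\xi_i,\qquad Q(X_1,\xi_1)+Q(X_2,\xi_2)\leq0,$$
where $X_i\in TS^2$ and $\xi_i\in E$ are unit vectors.

If both components of $Z$ were nonzero, they would span both planes, which is impossible. So either $Z\in TS^2$, in which case $X_1=\pm X_2$ and $\xi_1\perp\xi_2$, or $Z\in E$, in which case $\xi_1=\pm\xi_2$ and $X_1\perp X_2$. Both cases contradict \eqref{eq criterion}.
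\end{proof}

\begin{proposition}\label{prop P}
The manifold $P$ carries an $SO(3)$-invariant metric with $\Ric_2>0$.
\end{proposition}

\begin{proof}
We construct $\nabla$ and $\psi$ satisfying \eqref{eq criterion}. Let $D$ be a Hermitian connection on $L$ of constant curvature, so that $R^D(X,JX)=-\frac32i$ for unit $X$. Then $\operatorname{Hom}_\C(TS^2,L)$ is the bundle $\mathcal O(1)$ with its standard metric and connection. It has a holomorphic section $\sigma$ with $|\sigma|=\cos(r/2)$, where $r$ is the distance from a point of $S^2$.

As a holomorphic $L$-valued $1$-form on a Riemann surface, $\sigma$ satisfies $d^D\sigma=0$. Since $D_X\sigma$ is complex linear in $X$, we have $|D_X\sigma|=\bigl|\operatorname{grad}|\sigma|\bigr|$ for every unit vector $X$ wherever $\sigma\neq0$. With $u:=|\sigma|^2=\frac12(1+\cos r)$ this gives
\begin{equation}\label{eq u}
|D_X\sigma|^2=\tfrac14(1-u),\qquad \operatorname{Hess}u\,(X,X)=\tfrac12-u.
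\end{equation}

Let $\nu$ be the unit section of $\R\subset E$. For small $t>0$ and sections $\zeta$ of $L$, define
$$\nabla_X\nu=t\,\sigma(X),\qquad\nabla_X\zeta=D_X\zeta-t\langle\sigma(X),\zeta\rangle\nu,$$
$$\psi=-\tfrac94\bigl(\nu\otimes\nu+\tfrac34t^2u\,\langle\,\cdot\,,\cdot\,\rangle\bigr).$$
We have $R^\nabla\nu=t\,d^D\sigma=0$, and $R^\nabla=R^D+O(t^2)$ on $L$. Hence $w=\lambda\nu$ with $|\lambda|=\frac32+O(t^2)$ and $d\lambda=O(t^2)$. Moreover,
$$\nabla^2_{X,X}\nu=t(D_X\sigma)(X)-t^2u\,\nu.$$

For a unit vector $\xi\in E$ put
$$z=\langle\nu,\xi\rangle,\qquad x=\langle\sigma(X),\xi\rangle,\qquad y=\langle(D_X\sigma)(X),\xi\rangle.$$
Then
\begin{align*}
\tfrac49\langle w,\xi\rangle^2&=z^2+O(t^2z^2),\\
\tfrac49\langle\nabla_Xw,\xi\rangle^2&=t^2x^2+O(t^3),\\
-\tfrac49(\nabla^2_{X,X}\psi)(\xi,\xi)&=2t^2x^2+2tyz-2t^2uz^2+\tfrac34t^2(\tfrac12-u).
\end{align*}
We have $(1-2t)z^2+2tyz\geq-t^2y^2/(1-2t)$, and $y^2\leq\frac14(1-u)$ by \eqref{eq u}. So for small $t$ and a constant $C$,
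\begin{equation}\label{eq Q}
\tfrac49\,Q(X,\xi)\geq tz^2+t^2\bigl(x^2-\tfrac u2+\tfrac18\bigr)-Ct^3.
\end{equation}

Let $x',z'$ be the values of $x,z$ for the second summand in one of the two sums in \eqref{eq criterion}. We claim that
$$x^2+x'^2\geq u-z^2-z'^2.$$
For the pair $(X,\xi),(JX,\xi)$ we have $\sigma(JX)=i\sigma(X)$, so $x^2+x'^2=u(1-z^2)$. For the pair $(X,\xi),(X,\xi')$ we have $x^2+x'^2=u-\langle\sigma(X),\xi\times\xi'\rangle^2$, and the component of $\xi\times\xi'$ in $L$ has squared length $z^2+z'^2$. As $u\leq1$, the claim follows in both cases.

By \eqref{eq Q}, each of the two sums in \eqref{eq criterion}, multiplied by $\frac49$, is therefore at least
$$(t-t^2)(z^2+z'^2)+\tfrac14t^2-2Ct^3.$$
This is positive for small $t$, and Lemma \ref{lemma criterion} applies.
\end{proof}

We fix such a metric $g$ on $P$ and pass to circle bundles whose Euler classes point in nearby directions. This device is familiar from the Aloff--Wallach spaces \cite{PRT} and is also used in \cite{KlSa1,KlSa2}.

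Write $g=g_B+\varphi^2\theta^2$, where $g_B$ is the quotient metric on $B$, $\varphi$ is a positive function on $B$ and $\theta$ is a connection form of $P\to B$. We choose signs so that $d\theta/2\pi$ represents $e$. Let $\omega$ be a closed $2$-form such that $\omega/2\pi$ represents $f$. Then $\overline M_j$ has a connection form $\theta_j$ with $d\theta_j=j\,d\theta+2\omega$. The metric
$$\overline g_j:=g_B+(\varphi/j)^2\,\theta_j^2$$
is $S^1$-invariant and descends to a metric $g_j$ on $M_j$.

\begin{proposition}\label{prop five}
There are $\delta,\Lambda>0$ such that $g_j$ has $|\sec|\leq\Lambda$ and $\Ric_2\geq\delta$ for all large $j$.
\end{proposition}

\begin{proof}
Cover $B$ by finitely many closed balls, and write $d\theta=d\alpha$ and $\omega=d\beta$ on each of them. Over such a ball, $g_j$ is locally isometric to $g_B+\varphi^2(ds+\alpha+\frac2j\beta)^2$, where $s\in\R$. As $j\to\infty$ these metrics converge smoothly to $g_B+\varphi^2(ds+\alpha)^2$, which is locally isometric to $g$.
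\end{proof}

\section{Curvature in dimension seven}\label{sec seven}
We use the two-sided Cheeger deformation of Wilking \cite{Wi02}. Its flat planes on Eschenburg spaces have been studied by DeVito and Johnson \cite{DJ}.

Let $G=SU(3)$ carry a bi-invariant metric and let $K=SU(2)$ be the upper left block. Give $G$ the metric $\hat g$ for which the multiplication map $K\times G\times K\to(G,\hat g)$ is a Riemannian submersion. It is invariant under all the actions \eqref{eq action}. Let $g_{a,n}$ be the quotient metric on $N_{a,n}$.

We represent covectors at $A\in G$ by elements $X\in\mathfrak{su}(3)$, using left translation and the bi-invariant metric. The pullback of $X$ at $(1,A,1)$ is $((\Ad_AX)_{\mathfrak k},X,X_{\mathfrak k})$. By O'Neill's formula, $\hat g$ has $\sec\geq0$, and the plane $\hat g$-dual to $\operatorname{span}\{X,Y\}$ can be flat only if
\begin{equation}\label{eq flat}
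[X,Y]=0,\qquad[X_{\mathfrak k},Y_{\mathfrak k}]=0,\qquad[(\Ad_AX)_{\mathfrak k},(\Ad_AY)_{\mathfrak k}]=0.
\end{equation}

Let $V$ be the Killing field generating \eqref{eq action} for the weights $(2,2,-1)$. It has no zeros, since $\diag(2,2,-1)$ and $\diag(0,0,3)$ are not conjugate.

\begin{lemma}\label{lemma flat}
A flat plane of $\hat g$ orthogonal to $V$ can exist only at points $A$ with $|A_{33}|=\frac13$. Two different such planes at the same point intersect trivially.
\end{lemma}

\begin{proof}
Let $r=(0,0,1)^T$ and $l=A^{-1}r$. Since $X$ is traceless, the covector $X$ annihilates $V$ if and only if
\begin{equation}\label{eq horizontal}
\langle Xl,l\rangle+\langle Xr,r\rangle=0.
\end{equation}
Let $X,Y$ be linearly independent, and suppose that they satisfy \eqref{eq flat} and \eqref{eq horizontal}. They span the space of all elements of $\mathfrak{su}(3)$ which are diagonal in some orthonormal basis $f_1,f_2,f_3$. So \eqref{eq horizontal} says that
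\begin{equation}\label{eq moduli}
|\langle l,f_i\rangle|^2+|\langle r,f_i\rangle|^2=\tfrac23\qquad(i=1,2,3).
\end{equation}

Let $x$ and $y$ be the components of $Xr$ and $Yr$ orthogonal to $r$. The upper left block of $[X,Y]$ is $[X_{\mathfrak k},Y_{\mathfrak k}]-xy^*+yx^*$. Hence $xy^*=yx^*$, so $x$ and $y$ are linearly dependent over $\R$. Thus $r$ is an eigenvector of a nonzero real combination of $X$ and $Y$. It follows that $r$ is orthogonal to some $f_i$. In the same way, the last equation in \eqref{eq flat} shows that $l$ is orthogonal to some $f_j$.

By \eqref{eq moduli} we have $i\neq j$, say $r\perp f_1$ and $l\perp f_2$. The pairs $(|\langle r,f_i\rangle|^2,|\langle l,f_i\rangle|^2)$ for $i=1,2,3$ are then
\begin{equation}\label{eq pairs}
(0,\tfrac23),\qquad(\tfrac23,0),\qquad(\tfrac13,\tfrac13).
\end{equation}
In particular $|A_{33}|=|\langle r,l\rangle|=\frac13$.

Suppose that two such planes share a nonzero vector. The corresponding element of $\mathfrak{su}(3)$ has a simple eigenvalue, so the two bases have a line $\C f_i$ in common. By \eqref{eq pairs} this line has the same index in both bases.

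Each of the three lines determines the other two. Indeed, no $f_i$ is proportional to $r$ or $l$, so $\C f_2=\{f_1,l\}^\perp$ and $\C f_1=\{f_2,r\}^\perp=\{f_3,r\}^\perp$. Hence the planes coincide.
\end{proof}

\begin{proposition}\label{prop seven}
There are $\delta,\Lambda>0$ such that $g_{a,n}$ has $0\leq\sec\leq\Lambda$ and $\Ric_2\geq\delta$ whenever $a/n$ is sufficiently small. For every $\epsilon>0$ there is $\delta_\epsilon>0$ such that, for $a/n$ sufficiently small, $\sec\geq\delta_\epsilon$ on a subset of $N_{a,n}$ of relative volume at least $1-\epsilon$.
\end{proposition}

\begin{proof}
The generator of the action defining $N_{a,n}$, divided by $n$, is $V_{a/n}=V+\frac anV'$ for a fixed Killing field $V'$.

By Lemma \ref{lemma flat}, $\sec_{\hat g}(Z\wedge Z_1)+\sec_{\hat g}(Z\wedge Z_2)>0$ for all orthonormal triples orthogonal to $V$. By compactness, this sum has a positive lower bound on triples orthogonal to $V_{a/n}$, uniformly for small $a/n$. Passing to the quotient adds the O'Neill term. It is nonnegative, and it is uniformly bounded because $V$ has no zeros. This proves the first statement.

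The Riemannian measure of $N_{a,n}$ is a multiple of the image of $|V_{a/n}|^{-1}d\mathrm{vol}_{\hat g}$, and the densities $|V_{a/n}|^{-1}$ converge uniformly to $|V|^{-1}$. The function $|A_{33}|$ is invariant, and its level sets have measure zero. So there is $\gamma>0$ such that the image of the compact set $\{A: ||A_{33}|-\frac13|\geq\gamma\}$ has relative volume at least $1-\epsilon$ for small $a/n$. On this set all planes orthogonal to $V$ have positive curvature, and we conclude by compactness as before.
\end{proof}

\section{Computation of $\eta$-invariants}\label{sec eta}

\subsection*{Dimension five}
We will see below that $M_j$ has a $Spin^c$-structure with flat determinant line bundle. Since $H^2(M_j;\Z)\cong\Z\oplus\Z_2$, there are exactly two such structures. They differ by the nontrivial flat line bundle, and their flat connections are unique up to gauge equivalence. For a metric $g$, let $D$ and $D'$ be the two Dirac operators and put
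$$\rho(M_j,g):=|\eta(D')-\eta(D)|.$$
This number depends neither on the order of the two structures nor on the orientation, so it is an isometry invariant. It is locally constant on the space of metrics of positive scalar curvature (\cite{APS}, \cite[Proposition 3.3]{DG}).

\begin{proposition}\label{prop rho}
For large $j$ we have $\rho(M_j,g_j)=j$.
\end{proposition}

\begin{proof}
We first deform $\overline g_j$ to a metric with short fibres of constant length. For a positive function $\phi$ on $B$, the scalar curvature of $g_B+\phi^2\theta_j^2$ is
$$\scal_B-2\Delta\phi/\phi-\tfrac12\phi^2|d\theta_j|^2,\qquad\text{where }\Delta=\operatorname{div}\operatorname{grad}.$$
It is positive for $\phi=\varphi/j$, so it stays positive for $\phi=c\varphi$ with $0<c\leq1/j$. In particular $\scal_B-2\Delta\varphi/\varphi>0$. Also $\scal_B>0$, since $g_B$ has $\Ric_2>0$ by O'Neill's formula. For $\tau\in[0,1]$ we get
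$$\scal_B-2\Delta(\varphi^\tau)/\varphi^\tau\geq(1-\tau)\scal_B+\tau(\scal_B-2\Delta\varphi/\varphi)>0.$$
For small $c$, the functions $\phi=c\varphi^\tau$ therefore continue the deformation to $g_B+c^2\theta_j^2$ through invariant metrics of positive scalar curvature.

For small $c$ this last metric extends to the associated disk bundle $W_j\to B$ as a connection metric with torpedo fibres. The extension is $S^1$-invariant, has positive scalar curvature and is a product near the boundary.

We now apply the computation in \cite[Sections 5 and 6]{D20}; see also \cite[Sections 2 and 5]{GW}. The manifold $W_j$ is spin because $e_j\equiv w_2(B)$. The involution $T=-1\in S^1$ has fixed point set $B$, of codimension $2$. So it lifts to an involution of the associated $Spin^c$-structure which acts by $-1$ on the trivial flat determinant line. On $M_j$ this induces a $Spin^c$-structure with flat determinant line bundle. The difference $\eta(D')-\eta(D)$ is, up to sign, the equivariant $\eta$-invariant $\eta_T$ of $\overline M_j$.

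By the Lichnerowicz formula, the equivariant index on $W_j$ and the kernel on the boundary vanish. Donnelly's theorem \cite[Theorem 1.2]{Do78} then identifies $\eta_T/2$ with the fixed point contribution of $B$. Hence
$$\rho(M_j,g_j)=2\,\Bigl|\int_B\frac{\hat A(B)}{2\cosh(e_j/2)}\Bigr|
=\Bigl|\int_B\Bigl(\frac{p_1(B)}{24}+\frac{e_j^2}8\Bigr)\Bigr|=j.\qedhere$$
\end{proof}

\subsection*{Dimension seven}
Let $N$ be a closed simply connected spin $7$-manifold with $H^4(N;\R)=0$, and let $g$ have positive scalar curvature. The Kreck--Stolz invariant is
$$s(N,g)=-\tfrac12\eta_{\mathrm{Dirac}}-\tfrac1{224}\eta_{\mathrm{sign}}+\tfrac1{896}\int_N\beta\wedge p_1(g),\qquad\text{where }d\beta=p_1(g).$$
Its absolute value is an isometry invariant and is locally constant in $g$ \cite[Section 2]{KS93}.

We compute $s$ with an orbifold filling. The corresponding cobordism to a union of lens spaces is the one used by Kruggel \cite{Kr05} to compute the diffeomorphism invariants of Eschenburg spaces. For $\{i,j,l\}=\{1,2,3\}$ and $m=|q_i|$, put
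$$C_i=\frac1m\sum_{k=1}^{m-1}\csc^2\frac{\pi kq_j}m\,\csc^2\frac{\pi kq_l}m,\qquad
T_i=\frac1m\sum_{k=1}^{m-1}\cot^2\frac{\pi kq_j}m\,\cot^2\frac{\pi kq_l}m.$$

\begin{lemma}\label{lemma s}
The manifold $N_{a,n}$ is spin, and for a suitable orientation
$$s(N_{a,n},g_{a,n})=\frac1{224}+\frac{(q_1^2+q_2^2+q_3^2)^2}{224\,a^2\,q_1q_2q_3}-\sum_{i=1}^3\sgn(q_i)\Bigl(\frac{C_i}{16}+\frac{T_i}{224}\Bigr).$$
\end{lemma}

\begin{proof}
Let
$$\widehat W=\{(x,y)\in\C^3\times\C^3\;:\;|x|=1,\ y\perp x,\ |y|\leq1\}.$$
Let $S^1$ act on $x$ and $y$ by $D_z$, and put $W=\widehat W/S^1$. This is an orbifold with boundary $N_{a,n}$, namely a disk bundle over $S^5/S^1$. We orient $S^5/S^1$ by the orientations of $S^5$ and $S^1$, and the fibres by their complex structure.

Since the weights are pairwise coprime, $W$ has three isolated singular points. They lie in the zero section and correspond to the coordinate axes. At the $i$-th point the group $\Z_{|q_i|}$ acts on $\C^4$ with weights $(q_j,q_l,q_j,q_l)$. The orientation of $W$ there is $\sgn(q_i)$ times the complex one.

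\emph{The metric.} Let $K'=SU(2)\subset G$ be the lower right block and let $D^4\subset0\oplus\C^2$ be the unit disk with a torpedo metric. The map $[A,\zeta]\mapsto(A(1,0,0)^T,A\zeta)$ identifies $G\times_{K'}D^4$ with $\widehat W$. The circle acts by $[A,\zeta]\mapsto[D_zAR_z^{-1},R_z\zeta]$. So the product of the bi-invariant metric and the torpedo metric induces a metric on $W$ with $\sec\geq0$, which is a product near the boundary.

At each regular point of $W$, the covectors whose pullback has no $D^4$-component form a subspace of $\mathfrak{su}(3)$ of dimension at least $4$. Such a subspace is not abelian, so the scalar curvature is positive.

The boundary metric is induced by a Cheeger deformation of the bi-invariant metric along $K'$. Undoing this deformation and then deforming along $K\times K$ gives a path to $g_{a,n}$. By the same argument, all metrics on this path have positive scalar curvature. So we may compute $s$ for the boundary metric.

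\emph{Characteristic classes.} Let $c\in H^2(W;\Q)$ be the Euler class of $\widehat W\to W$ and let $F=\widehat W\times_{S^1}\C^3$. The Chern roots of $F$ are $q_ic$, up to a common sign. The equations defining $\widehat W$ are invariant, so $TW\oplus\R^4\cong F\oplus F$. Hence $W$ is spin, with $\det F$ as square root of the determinant line, and
$$p_1(W)=2\textstyle\sum q_i^2\cdot c^2.$$
The normal bundle of the zero section is the complement of the trivial line $\C x$ in $F$. Its Euler class is $c_2(F)=-a^2c^2$. Moreover $\langle c^2,[S^5/S^1]\rangle=1/(q_1q_2q_3)<0$. It follows that $\sign(W)=1$. The class $p_1(W)$ lifts to $-2a^{-2}\sum q_i^2$ times the Thom class, so
$$p_1^2[W,\partial W]=-\frac{4(\sum q_i^2)^2}{a^2q_1q_2q_3}.$$

\emph{The index formulas.} We apply the Atiyah--Patodi--Singer theorem \cite{APS}, with the contributions of the singular points given by Kawasaki's theorem \cite{Ka81} (see also \cite{Fa07}). A nontrivial element with rotation angles $\vartheta,\vartheta',\vartheta,\vartheta'$ contributes $\frac1{16}\csc^2\frac\vartheta2\csc^2\frac{\vartheta'}2$ for the Dirac operator and $\cot^2\frac\vartheta2\cot^2\frac{\vartheta'}2$ for the signature. These values refer to the complex orientation and are divided by the order of the group. The Dirac index and the boundary kernel vanish by the Lichnerowicz formula. Thus
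\begin{align*}
0&=\int_W\hat A-\tfrac12\eta_{\mathrm{Dirac}}+\tfrac1{16}\sum\sgn(q_i)C_i,\\
\sign(W)&=\int_WL-\eta_{\mathrm{sign}}+\sum\sgn(q_i)T_i.
\end{align*}
In degree $8$ we have $\hat A+\frac1{224}L=\frac1{896}p_1^2$. By Stokes' theorem,
$$\int_Wp_1^2=p_1^2[W,\partial W]+\int_{\partial W}\beta\wedge p_1.$$
Adding $\frac1{224}$ times the second index formula to the first gives the lemma.
\end{proof}

\begin{proposition}\label{prop s}
For fixed $a$ and $n\to\infty$,
$$s(N_{a,n},g_{a,n})=-\frac{n}{896}\Bigl(a^2+142+\frac{81}{a^2}\Bigr)+O(1).$$
\end{proposition}

\begin{proof}
We have $\sum q_i^2=9n^2+2a^2$ and $q_1q_2q_3=-n(4n^2-a^2)$. So the second term in Lemma \ref{lemma s} is $-\frac{81n}{896a^2}+O(1)$.

In the following classical identities, $x$ runs through $\pi k/m$ for $1\leq k\leq m-1$:
$$\sum\csc^2x=\frac{m^2-1}3,\qquad\sum\csc^4x=\frac{m^4+10m^2-11}{45},$$
and, for odd $m$,
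$$\sum\frac1{\cos^2x}=\sum\frac1{\cos^22x}=m^2-1,\qquad\sum\frac1{\cos2x}=\pm m-1.$$

Modulo $n$ we have $(q_1,q_2)\equiv(-a,a)$. Hence
$$C_3=\frac{n^3}{45}+\frac{2n}9+O(1).$$
Modulo $m=q_1$ or $m=q_2$, the other two weights are $4n$ and $-n$, and $n$ is a unit. So $C_i=\frac1m\sum\csc^2x\,\csc^24x$ for $i=1,2$. Partial fractions in $\sin^2x$ give
$$16\csc^2x\,\csc^24x=\csc^4x+5\csc^2x+\frac1{\cos^2x}+\frac8{\cos^22x}+\frac8{\cos2x}.$$
Therefore $C_i=\frac{q_i^3}{720}+\frac{49q_i}{72}+O(1)$ for $i=1,2$. Since $q_1^3+q_2^3=16n^3+12a^2n$, the cubic terms cancel, and
$$C_1+C_2-C_3=\Bigl(\frac{a^2}{60}+\frac52\Bigr)n+O(1).$$

From $\cot^2=\csc^2-1$ we get $T_i=C_i-\frac23|q_i|+O(1)$. As $q_1+q_2+q_3=3n$, the sum in Lemma \ref{lemma s} equals
$$\frac{15}{224}\Bigl(\frac{a^2}{60}+\frac52\Bigr)n-\frac n{112}+O(1)=\frac{(a^2+142)\,n}{896}+O(1).\qedhere$$
\end{proof}

\section{Proof of the main theorem}\label{sec proof}
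By Theorem \ref{thm finiteness}, infinitely many of the manifolds $M_j$ are diffeomorphic to one manifold $M$. We discard finitely many of them and pull the metrics $g_j$ back to $M$. After a common rescaling they satisfy $|\sec|\leq1$ and $\Ric_2\geq\delta$ for some $\delta>0$, by Proposition \ref{prop five}.

The function $\rho$ is locally constant on metrics of positive scalar curvature and invariant under diffeomorphisms. So it descends to a locally constant function on $\mathcal M_{\scal>0}(M)$. By Proposition \ref{prop rho} it takes pairwise different values on our metrics. This proves (a).

Now fix an odd $a\geq1$. By Theorem \ref{thm finiteness}, infinitely many of the manifolds $N_{a,n}$ are diffeomorphic to one manifold $N$. By Proposition \ref{prop s} we have $|s(N_{a,n},g_{a,n})|\to\infty$. After passing to a subsequence, the pulled back metrics therefore lie in pairwise different components of $\mathcal M_{\scal>0}(N)$.

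Since $a/n\to0$, Proposition \ref{prop seven} gives the curvature statements in (b), once we discard finitely many terms and rescale. The constants do not depend on $a$. Taking the smaller of the two constants $\delta$ completes the proof.\qed

\begin{remark}
The proof of Proposition \ref{prop five} applies to any sequence of Euler classes whose directions converge to that of $e$. The classes $je+b=(2j+1)b-jf$ are primitive and do not reduce to $w_2(B)$. By \cite{Ba65} the total spaces are diffeomorphic to the nontrivial $S^3$-bundle over $S^2$. So this manifold also carries a collapsing sequence of metrics with $|\sec|\leq1$ and $\Ric_2\geq\delta>0$.
\end{remark}

\end{document}
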